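\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Large intersecting families in $PSL(2,q)$ and $PGL(2,q)$]{A Hilton--Milner theorem and the structure of large intersecting families in $PSL(2,q)$ and $PGL(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of permutations is intersecting if any two of its members agree at some point. We study such sets in $PSL(2,q)$ and $PGL(2,q)$ acting on the projective line. For every prime power $q$, we prove that an intersecting family with at least $(2\sqrt q+3)^3$ members has fewer than $\sqrt q/8$ members outside some coset of a point stabilizer. The exponent $3/2$ in this threshold is best possible. We deduce that an intersecting family contained in no such coset has size at most $(q^2+3)/4$ in $PSL(2,q)$ for odd $q\ge1310$, and at most $q(q-1)/2+1$ in $PGL(2,q)$ for $q\ge400$. Both bounds are sharp, and we determine the extremal families. The stability conjecture of Long, Plaza, Sin and Xiang follows, with a constant independent of $q$.
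\end{abstract}

\maketitle

\section{Introduction}

A family of $k$-subsets of an $n$-set is \emph{intersecting} if no two of its members are disjoint. For $n>2k$, Erd\H{o}s, Ko and Rado \cite{EKR} bounded the size of such a family, and the bound is attained only by families whose members share an element. Hilton and Milner \cite{HM} found the largest intersecting families whose members do not share an element. This paper proves an analogue of their theorem for the groups $PSL(2,q)$ and $PGL(2,q)$ acting on the projective line $PG(1,q)$.

Let $G$ be a transitive permutation group. Two elements $g,h\in G$ \emph{intersect} if $a^g=a^h$ for some point $a$, and $S\subseteq G$ is an \emph{intersecting family} if its elements intersect pairwise. The basic examples are the cosets $\{g\in G:a^g=b\}$ of point stabilizers, which we call \emph{stars}. Once the stars are known to be the largest intersecting families, two further problems arise.
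\begin{enumerate}[I]
\item (Hilton--Milner problem) Which are the largest intersecting families that lie in no star?
\item (Structure) Above what size must an intersecting family lie almost entirely in one star?
\end{enumerate}
The natural candidates in Problem I are the \emph{Hilton--Milner families}
\[
H(\Sigma,h)=\{h\}\cup\{g\in\Sigma: g\text{ intersects }h\},
\]
where $\Sigma$ is a star and $h\in G\setminus\Sigma$. For the symmetric group of large degree, Ellis \cite{Ellis} proved that families of this form solve Problem I, as Cameron and Ku \cite{CK} had conjectured.

Meagher and Spiga \cite{MS} showed that the largest intersecting families in $PGL(2,q)$ are the stars, which have size $q(q-1)$. Plaza \cite{Plaza} proved that families of nearly this size are contained in stars. The best bound that we know of is due to Adriaensen \cite[Corollary 6.6]{Adr}, who reached the same conclusion for all families of size at least $q^2/\sqrt2+2\sqrt2\,q+8$. For odd $q$, an intersecting family in $PSL(2,q)$ has at most $q(q-1)/2$ elements \cite{AM,MS,MST}, so these stability theorems do not apply to it. Long, Plaza, Sin and Xiang \cite[Theorem 1]{LPSX} proved that for odd $q>3$ only the stars of $PSL(2,q)$ have this maximum size. They conjectured that, for some $\delta>0$, every intersecting family of size at least $(1-\delta)q(q-1)/2$ lies in a star.

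We solve Problem I for both groups, apart from an explicit finite range of $q$.

\begin{theorem}\label{thm:psl}
Let $q\ge1310$ be an odd prime power, and let $S$ be an intersecting family in $PSL(2,q)$ that is not contained in a star. Then
\[
|S|\le\frac{q^2+3}{4},
\]
with equality if and only if $S$ is a Hilton--Milner family.
\end{theorem}

\begin{theorem}\label{thm:pgl}
Let $q\ge400$ be a prime power, and let $S$ be an intersecting family in $PGL(2,q)$ that is not contained in a star. Then
\[
|S|\le\frac{q(q-1)}{2}+1,
\]
with equality if and only if $S$ is a Hilton--Milner family.
\end{theorem}

For even $q$ the two groups coincide, and Theorem \ref{thm:pgl} covers $PSL(2,q)$. Some restriction on $q$ is necessary: Proposition \ref{prop:herm} shows that the bound of Theorem \ref{thm:psl} fails for $q=9$ and that the bound of Theorem \ref{thm:pgl} fails for $q=4$. We do not claim that the constants $1310$ and $400$ are optimal. Together with the theorem of \cite{LPSX}, Theorem \ref{thm:psl} settles the conjecture for all $q$.

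\begin{corollary}\label{cor:conj}
Let $\delta=10^{-6}$. For every odd prime power $q>3$, every intersecting family in $PSL(2,q)$ of size at least $(1-\delta)q(q-1)/2$ is contained in a star.
\end{corollary}

For large $q$, Theorem \ref{thm:psl} allows any fixed $\delta<1/2$ and shows that $\delta=1/2$ is not allowed. Theorems \ref{thm:psl} and \ref{thm:pgl} are consequences of the following answer to Problem II, which has no restriction on $q$.

\begin{theorem}\label{thm:structure}
Let $q$ be a prime power, and let $S$ be an intersecting family in $PGL(2,q)$ with $|S|\ge(2\sqrt q+3)^3$. Then there is a star $\Sigma$ such that
\[
|S\setminus\Sigma|\le\frac{q^2}{|S|-4q-1}<\frac{\sqrt q}{8}.
\]
\end{theorem}

The order of magnitude $q^{3/2}$ cannot be lowered. For every square $q$, the group $PSL(2,q)$ contains an intersecting family of size $q^{3/2}+q^{1/2}$ that meets each star in at most $q+q^{1/2}+1$ elements (Proposition \ref{prop:herm}).

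The proofs in \cite{Adr,LPSX,MS,Plaza} rest on eigenvalues and group characters. We instead regard $S$ as a set of points in projective $3$-space, and call an algebraic curve \emph{rich} if it contains more than $2\sqrt q+2$ points of $S$ per unit of degree. The argument has three steps.
\begin{enumerate}
\item A set with no rich curve has at most $(2\sqrt q+2)^3$ points. This is the standard upper bound for multipoint Seshadri constants, which follows from a theorem of Kleiman \cite{Kleiman}.
\item All rich curves of an intersecting family lie in at most three planes, each of which meets $S$ in part of a star. This is the main step. It uses Stepanov's method, with an auxiliary polynomial modelled on the one introduced by Hanson and Petridis \cite{HP} for cliques in Paley graphs (see Yip \cite{Yip} for fields of prime power order).
\item A star contains either few or almost all of the elements of $S$. A dichotomy of this type is the key step in Adriaensen's paper \cite{Adr}. We prove the version we need by a direct count.
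\end{enumerate}

Section 2 sets up the geometry and gives the example for square $q$. In Section 3 we show that a quadratic extension attached to a pair of rich curves is invariant under the Frobenius map. In Section 4 we use this to locate the rich curves. Section 5 contains the counting arguments and the proofs of the results stated above. Section 6 lists what remains open.

\section{Background}

Throughout, $K$ is an algebraic closure of $\F_q$, and $L$ is an algebraic closure of the field of rational functions in one variable over $K$. A \emph{form} is a homogeneous polynomial. For a matrix $x$, we write $x^{(q)}$ for the matrix of $q$th powers of its entries.

\subsection{The group $PGL(2,q)$ as a subset of $\P^3$}

Let $V$ be the space of $2\times2$ matrices over $L$, with projective space $\P^3$. Put
\[
Q(x)=\det x,\qquad B(x,y)=Q(x+y)-Q(x)-Q(y)=\tr(xy^*),
\]
where $y^*$ is the adjugate of $y$. The bilinear form $B$ is nondegenerate in every characteristic, and $\perp$ refers to it. The elements of $PGL(2,q)$ are the $\F_q$-points of $\P^3$ off the smooth quadric $Q=0$. We represent each of them by a fixed matrix in $GL(2,q)$.

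The characteristic polynomial of $xy^*$ and its discriminant are
\[
f_{x,y}(T)=T^2-B(x,y)T+Q(x)Q(y),\qquad \Delta(x,y)=B(x,y)^2-4Q(x)Q(y).
\]
Two elements $g,h\in PGL(2,q)$ intersect exactly when $gh^{-1}$ has an eigenvector over $\F_q$. Thus
\begin{equation}\label{eq:split}
g\text{ and }h\text{ intersect}\iff f_{g,h}\text{ splits over }\F_q.
\end{equation}

A \emph{tangent plane} is a plane $z^\perp$ with $z\ne0$ and $Q(z)=0$. The restriction of $Q$ to it is a product of two independent linear forms vanishing at $z$. A star is defined by an equation $axb=0$, where $a$ is a nonzero row vector and $b$ is a nonzero column vector over $\F_q$. Since $axb=B(x,z)$ for $z^*=ba$, the stars are precisely the intersections of $PGL(2,q)$ with the tangent planes defined over $\F_q$. This is the usual model of the Minkowski plane of order $q$; see \cite{Adr}.

\begin{lemma}\label{lem:plane}
If $S\subseteq PGL(2,q)$ is intersecting and $\Pi$ is a tangent plane over $L$, then $S\cap\Pi$ is contained in a star.
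\end{lemma}

\begin{proof}
If $S\cap\Pi$ spans $\Pi$, then $\Pi$ is defined over $\F_q$. Otherwise $S\cap\Pi$ lies on a line, and we may assume that it has two distinct elements. They lie in a common star, whose plane contains the line.
\end{proof}

The next example is a classical configuration: its elements correspond to the circles of the Miquelian M\"obius plane of order $\sqrt q$.

\begin{proposition}\label{prop:herm}
Let $q=s^2$. The invertible Hermitian matrices define an intersecting family in $PSL(2,q)$ of size $s^3+s$, which meets each star in at most $s^2+s+1$ elements.
\end{proposition}

\begin{proof}
The Hermitian matrices $\left(\begin{smallmatrix}a&b\\ b^s&d\end{smallmatrix}\right)$, with $a,d\in\F_s$ and $b\in\F_q$, form a $4$-dimensional $\F_s$-space that spans $V$. They therefore give $s^3+s^2+s+1$ points of $\P^3$, and a plane contains at most $s^2+s+1$ of these. Exactly $s^2+1$ of the points satisfy $ad=b^{s+1}$, which leaves $s^3+s$. On Hermitian matrices $Q$ and $B$ take values in $\F_s$. Hence the determinants are squares in $\F_q$, and every polynomial $f_{g,h}$ splits over $\F_q$.
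\end{proof}

For $q=9$ this family has $30$ elements, whereas $(q^2+3)/4=21$. For $q=4$ it has $10$ elements, whereas $q(q-1)/2+1=7$. In neither case does it lie in a star.

\subsection{Rich curves}

A \emph{curve} is a reduced irreducible projective curve in $\P^3$ defined over $K$. It remains irreducible over $L$. We fix the constant
\[
M=2\sqrt q+2.
\]

\begin{definition}
Let $S$ be a finite set of $K$-points of $\P^3$. A curve $X$ is \emph{rich} for $S$ if
\[
\sum_{g\in S}\mult_g X>M\deg X.
\]
\end{definition}

\begin{lemma}\label{lem:bezout}
Let $X$ be rich for $S$ and let $m\ge1$. If a form over $L$ of degree at most $mM$ has multiplicity at least $m$ at each point of $S\cap X$, then it vanishes on $X$.
\end{lemma}

\begin{proof}
Otherwise B\'ezout's theorem gives $m\sum_{g\in S}\mult_gX\le mM\deg X$.
\end{proof}

We use the following theorem of Kleiman \cite{Kleiman}, which holds in every characteristic: if $D$ is a divisor on a smooth projective threefold over an algebraically closed field, and $D\cdot C\ge0$ for every irreducible curve $C$, then $D^3\ge0$.

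\begin{lemma}\label{lem:kleiman}
If no curve is rich for $S$, then $|S|\le M^3$.
\end{lemma}

\begin{proof}
Blow up $\P^3$ at the points of $S$. Let $H$ be the pullback of a plane and let $E_g$ be the exceptional divisors. For a rational number $M'>M$, put $D=M'H-\sum_{g\in S}E_g$. A curve inside some $E_g$ has positive intersection with $D$. Every other irreducible curve is the strict transform of a curve $X$, and its intersection with $D$ is $M'\deg X-\sum_g\mult_gX>0$. Applying Kleiman's theorem to an integer multiple of $D$ gives $0\le D^3=M'^3-|S|$. Now let $M'$ tend to $M$.
\end{proof}

\section{Rich curves and the Frobenius map}

In this section and the next, $S$ is a fixed intersecting family in $PGL(2,q)$, and rich means rich for $S$. A rich curve contains a point of $S$, so it does not lie on the quadric $Q=0$. The Frobenius map $x\mapsto x^{(q)}$ fixes $S$ pointwise, so it takes rich curves to rich curves.

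Let $Y$ be a rich curve, with function field $L(Y)$ over $L$. Let $\eta$ be the generic point of $Y$, written as a matrix over $L(Y)$ with one entry equal to $1$. A form over $L$ vanishes on $Y$ if and only if it vanishes at $\eta$. For $x\in V$, let $\mathcal E_x$ be the splitting field of $f_{x,\eta}$ in a fixed algebraic closure of $L(Y)$. The aim of this section is the following statement.

\begin{proposition}\label{prop:frob}
Let $X$ and $Y$ be rich curves, possibly equal. If $x\in V$ represents an $L$-point of $X$ and $Q(x)\neq 0$, then $\mathcal E_x=\mathcal E_{x^{(q)}}$.
\end{proposition}

We first remove a degenerate case. For $g\in S$ we have
\begin{equation}\label{eq:qpower}
B(x,g)^q=B(x^{(q)},g),\qquad \Delta(x,g)^q=\Delta(x^{(q)},g).
\end{equation}
By Lemma \ref{lem:bezout}, $\Delta(x,\eta)=0$ if and only if $\Delta(x,g)=0$ for all $g\in S\cap Y$, and the same holds for $x^{(q)}$. Hence $\Delta(x,\eta)$ and $\Delta(x^{(q)},\eta)$ are both zero or both nonzero. If they are zero, both polynomials have a double root, and both splitting fields equal $L(Y)(\sqrt{Q(\eta)})$. So we may assume that they are nonzero.

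Say that a vector $c=(c_h)_{h\in S}\in K^S$ \emph{annihilates degree $d$} if $\sum_{h\in S}c_hP(h)=0$ for every form $P$ of degree $d$. By linear duality, a function $w\colon S\to L$ is the restriction of a form of degree $d$ over $L$ provided that $\sum_hc_hw(h)=0$ for every such $c$.

\subsection{Odd characteristic}

Suppose that $q$ is odd, and put
\[
m=\left\lfloor\frac{\sqrt q+1}{2}\right\rfloor,\qquad n=m+\frac{q-1}{2}.
\]
Then $m\ge1$ and $4m\le M$. Also $m>(\sqrt q-1)/2$, so $q-1<mM$.

\begin{lemma}\label{lem:odd}
If $x\in V$ represents a point of a rich curve $X$, then there is a form $P$ of degree $2m$ over $L$ such that $P(h)=\Delta(x,h)^n$ for all $h\in S$.
\end{lemma}

\begin{proof}
Let $c$ annihilate degree $2m$. We must show that the form
\[
F(y)=\sum_{h\in S}c_h\Delta(y,h)^n,
\]
which has degree $q-1+2m$, vanishes on $X$.

First, $F$ has multiplicity at least $m$ at each $g\in S$. Write $\Delta(g+\xi,h)=\Delta(g,h)+R(\xi,h)$. Here $R$ is a polynomial in the entries of $\xi$ with no constant term, and its coefficients are quadratic forms in $h$. Then
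\[
F(g+\xi)=\sum_{j=0}^n\binom nj\sum_{h\in S}c_h\Delta(g,h)^{n-j}R(\xi,h)^j.
\]
By \eqref{eq:split}, each $\Delta(g,h)$ is a square in $\F_q$, possibly zero. So for $j<m$ we have $\Delta(g,h)^{n-j}=\Delta(g,h)^{m-j}$. The coefficients of $\Delta(g,h)^{m-j}R(\xi,h)^j$ are forms of degree $2m$ in $h$, and therefore the terms with $j<m$ vanish. The other terms have order at least $m$ in $\xi$.

Second, $F$ is divisible by $Q^m$. Indeed,
\[
F(y)=\sum_{j=0}^n\binom nj\bigl(-4Q(y)\bigr)^j\sum_{h\in S}c_hQ(h)^jB(y,h)^{q-1+2m-2j}.
\]
For $j<m$, equation \eqref{eq:qpower} gives
\[
Q(h)^jB(y,h)^{q-1+2m-2j}=Q(h)^jB(y^{(q)},h)B(y,h)^{2m-2j-1}.
\]
The right side is a form of degree $2m$ in $h$, so these terms vanish as well.

Since $Q$ has no zero on $S$, the form $F/Q^m$ has multiplicity at least $m$ at each point of $S$. Its degree is $q-1<mM$, so it vanishes on $X$ by Lemma \ref{lem:bezout}.
\end{proof}

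\begin{proof}[Proof of Proposition \ref{prop:frob} for odd $q$]
Take $P$ from Lemma \ref{lem:odd}. Since $2n=(2m-1)+q$, equation \eqref{eq:qpower} shows that the form
\[
P(y)^2-\Delta(x,y)^{2m-1}\Delta(x^{(q)},y)
\]
in $y$ vanishes on $S$. Its degree is $4m\le M$, so it vanishes at $\eta$. Thus the product of the nonzero discriminants $\Delta(x,\eta)$ and $\Delta(x^{(q)},\eta)$ is a square in $L(Y)$, and the splitting fields agree.
\end{proof}

\subsection{Even characteristic}

Suppose that $q$ is even. Write $q=st$ with $t=s$ or $t=2s$. Then $2s+2\le M$ and $t+1\le M$. For $j\ge1$, put
\[
W_j(x,y)=\lambda^j\mu+\lambda\mu^j,
\]
where $\lambda,\mu$ are the roots of $f_{x,y}$. This is a polynomial over $\F_2$ in $B(x,y)$ and $Q(x)Q(y)$, and it is a form of degree $j+1$ in each of $x$ and $y$. Note that
\begin{equation}\label{eq:W}
W_t(x,y)^s=\lambda^q\mu^s+\mu^q\lambda^s.
\end{equation}

\begin{lemma}\label{lem:even}
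If $x\in V$ represents a point of a rich curve $X$, then there is a form $P$ of degree $s+1$ over $L$ such that $P(h)=W_t(x,h)^s$ for all $h\in S$.
\end{lemma}

\begin{proof}
Let $c$ annihilate degree $s+1$, and put $F(y)=\sum_{h\in S}c_h^{1/s}W_t(y,h)$. For $g,h\in S$, equations \eqref{eq:split} and \eqref{eq:W} give $W_t(g,h)^s=W_s(g,h)$. Hence $F(g)^s=\sum_hc_hW_s(g,h)=0$ for every $g\in S$. As $F$ has degree $t+1\le M$, it vanishes on $X$. Thus $\sum_hc_hW_t(x,h)^s=F(x)^s=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frob} for even $q$]
Take $P$ from Lemma \ref{lem:even}. For a variable matrix $y$, let $\lambda,\mu$ be the roots of $f_{x,y}$ and let $\lambda',\mu'$ be the roots of $f_{x^{(q)},y}$. Put
\[
\theta_1=\lambda'\mu^s+\mu'\lambda^s,\qquad\theta_2=\lambda'\lambda^s+\mu'\mu^s.
\]
The product $(P(y)-\theta_1)(P(y)-\theta_2)$ is symmetric in each pair of roots, so it is a form of degree $2s+2\le M$ in $y$. For $y\in S$ we have $\{\lambda',\mu'\}=\{\lambda^q,\mu^q\}$, and the product vanishes by \eqref{eq:W}. It therefore vanishes at $\eta$.

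So for $y=\eta$, one of $\theta_1,\theta_2$ lies in $L(Y)$. Both discriminants are nonzero, so both polynomials are separable and
\[
\theta_1+\theta_2=(\lambda+\mu)^s(\lambda'+\mu')\ne0.
\]
If the two splitting fields were different, some automorphism of their compositum over $L(Y)$ would interchange one pair of roots and fix the other. It would interchange $\theta_1$ and $\theta_2$, which is impossible.
\end{proof}

\section{The location of the rich curves}

For a curve $X$, let $U_X\subseteq V$ be its linear span. We first turn Proposition \ref{prop:frob} into linear algebra.

\begin{proposition}\label{prop:rank}
Let $X$ and $Y$ be rich curves, possibly equal. Then one of the following holds.
\begin{enumerate}[\rm(A)]
\item There are independent linear forms $a,b$ on $U_X$ and independent linear forms $u,v$ on $U_Y$ such that $B(x,y)=a(x)u(y)+b(x)v(y)$ on $U_X\times U_Y$. Moreover $Q=ab$ on $X$ and $Q=uv$ on $Y$.
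\item There are nonzero linear forms $a$ on $U_X$ and $u$ on $U_Y$ such that $B(x,y)=a(x)u(y)$ on $U_X\times U_Y$. Moreover $Q=a^2$ on $X$ or $Q=u^2$ on $Y$.
\item $B=0$ on $U_X\times U_Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be defined over $\F_{q^r}$. Choose an $L$-point $x_0$ of $X$ that is not a $K$-point, normalized to have one entry equal to $1$. Some entry is transcendental over $K$, so the matrices $x_i=x_0^{(q^{ri})}$, for $i\ge0$, represent distinct points of $X$. They satisfy $Q(x_i)\ne0$, because $X$ meets the quadric only in $K$-points. Apply Proposition \ref{prop:frob} repeatedly to $X$ and its Frobenius images. It shows that all the polynomials $f_{x_i,\eta}$ have the same splitting field $\mathcal E$. This is a function field in one variable over the algebraically closed field $L$.

Let $\lambda_i,\mu_i\in\mathcal E^*$ be the roots of $f_{x_i,\eta}$. For a place of $\mathcal E/L$ with valuation $w$, let $e_w$ be the least valuation of an entry of $\eta$. Then $w(B(x_i,\eta))\ge e_w$ and $w(Q(\eta))\ge2e_w$, so both roots have valuation at least $e_w$. Since $\lambda_i\mu_i=Q(x_i)Q(\eta)$, we obtain
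\[
e_w\le w(\lambda_i)\le w(Q(\eta))-e_w.
\]
These bounds do not depend on $i$, and both are zero for all but finitely many $w$. Hence the functions $\lambda_i$ have only finitely many different divisors.

It follows that there are an infinite set $I$ and an element $u_0\in\mathcal E^*$ such that $\lambda_i=a_iu_0$ with $a_i\in L^*$ for all $i\in I$. Put $v_0=Q(\eta)/u_0$ and $b_i=Q(x_i)/a_i$. Then
\begin{equation}\label{eq:rank}
B(x_i,\eta)=a_iu_0+b_iv_0,\qquad Q(x_i)=a_ib_i,\qquad Q(\eta)=u_0v_0\qquad(i\in I).
\end{equation}
The points $x_i$ with $i\in I$ are Zariski dense in $X$, and so they span $U_X$. Evaluation at $\eta$ identifies the linear forms on $U_Y$ with a subspace of $L(Y)$. Thus the rank of $B$ on $U_X\times U_Y$ is the dimension of the space $\{B(x,\eta):x\in U_X\}$, which is contained in $Lu_0+Lv_0$. If the rank is $0$, we have (C).

If the rank is $2$, then $u_0=u(\eta)$ and $v_0=v(\eta)$ for independent linear forms $u,v$ on $U_Y$. The equation $B(x,\eta)=a(x)u_0+b(x)v_0$ defines independent linear forms $a,b$ on $U_X$, with $a(x_i)=a_i$ and $b(x_i)=b_i$. Now \eqref{eq:rank} and density give (A).

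If the rank is $1$, write $B(x,y)=a(x)u(y)$, so that $u(\eta)\in Lu_0+Lv_0$. If $u_0,v_0$ are dependent over $L$, both are multiples of $u(\eta)$, and so $Q=\kappa u^2$ on $Y$ for some $\kappa\in L$. If they are independent, write $u(\eta)=\alpha u_0+\beta v_0$. Then $a_i=\alpha a(x_i)$ and $b_i=\beta a(x_i)$, so $Q=\kappa a^2$ on $X$ with $\kappa=\alpha\beta$. In both cases $\kappa\ne0$, since neither curve lies on the quadric. Rescaling $a$ and $u$ gives (B).
\end{proof}

\begin{lemma}\label{lem:self}
Every rich curve is a line or spans a tangent plane.
\end{lemma}

\begin{proof}
Let $X$ be rich and not a line, and apply Proposition \ref{prop:rank} with $Y=X$. The rank of $B$ on $U_X$ is $4$ if $\dim U_X=4$, and is at least $2$ if $\dim U_X=3$. So (A) holds, $\dim U_X=3$, and $U_X=z^\perp$ for some $z\in U_X$. The forms $a,b,u,v$ all vanish at $z$. We must show that $Q(z)=0$. For odd $q$ this follows from $2Q(z)=B(z,z)=0$.

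Suppose that $q$ is even and $Q(z)\ne0$. Then $Q-ab$ and $Q-uv$ are nonzero quadratic forms on $U_X$ that vanish on $X$. So $X$ is an irreducible conic and these forms are proportional. They take the same nonzero value at $z$, whence $ab=uv$. Also $au+bv=0$, because $B(x,x)=0$ for all $x$. Thus $u=\kappa b$ and $v=\kappa a$ for some $\kappa\in L$, and $ab=uv$ forces $\kappa=1$. Therefore $Q$ and $ab$ have the same polar form on $U_X$. In characteristic $2$ this means that $Q-ab$ is the square of a linear form, which contradicts the fact that $X$ spans $U_X$.
\end{proof}

\begin{lemma}\label{lem:line}
In Proposition \ref{prop:rank}, suppose that $Y$ is a line. If {\rm(A)} holds, or if {\rm(B)} holds with $Q=u^2$ on $Y$, then $X$ and $Y$ lie in a common tangent plane.
\end{lemma}

\begin{proof}
In case (A), let $e_1,e_2$ be the basis of $U_Y$ dual to $u,v$. Then $Q(e_1)=Q(e_2)=0$ and $B(e_1,e_2)=1$. Also $a(x)=B(x,e_1)$ and $b(x)=B(x,e_2)$. The complement $U_Y^\perp$ has a basis $e_3,e_4$ with $Q(e_3)=Q(e_4)=0$ and $B(e_3,e_4)=1$. For all $x\in V$,
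\[
Q(x)=B(x,e_1)B(x,e_2)+B(x,e_3)B(x,e_4).
\]
Since $Q=ab$ on $X$, the irreducible curve $X$ lies in $e_3^\perp$ or in $e_4^\perp$. Both are tangent planes containing $Y$.

In case (B), choose $0\ne z\in U_Y$ with $u(z)=0$. Then $Q(z)=0$ and $z\perp U_X$. Moreover $B(z,y)=2u(z)u(y)=0$ for $y\in U_Y$. So both curves lie in $z^\perp$.
\end{proof}

\begin{proposition}\label{prop:three}
There are at most three tangent planes whose union contains every rich curve.
\end{proposition}

\begin{proof}
The tangent planes containing a line $\ell$ correspond to the points of $\ell^\perp$ on the quadric. So there is always at least one. If $\ell$ is not on the quadric, then neither is $\ell^\perp$, and there are at most two.

\smallskip
\textbf{Case 1: every rich curve is a line.} We may assume that there is a rich line $X$. Let $Y$ be another. By Lemma \ref{lem:line}, applied also with $X$ and $Y$ exchanged, either the two lines lie in a common tangent plane or (C) holds. In the latter case $Y=X^\perp$. So it suffices to take the tangent planes containing $X$ and one tangent plane containing $X^\perp$.

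\smallskip
\textbf{Case 2: some rich curve $X$ is not a line.} By Lemma \ref{lem:self}, $U_X=z^\perp$ is a tangent plane. Let $Y$ be a rich curve not contained in it. Then $X$ and $Y$ lie in no common tangent plane. We show that there are at most two possibilities for $U_Y$. This suffices, since $U_Y$ lies in a tangent plane by Lemma \ref{lem:self}.

Alternative (C) is impossible, as $\dim U_X^\perp=1$. If (B) holds, then $\ker u\subseteq U_X^\perp$, so $Y$ is a line, and Lemma \ref{lem:line} gives $Q=a^2$ on $X$. In this case put $b=a$. If (A) holds, then $Y$ is not a line by Lemma \ref{lem:line}, so $\dim U_Y=3$. In both cases $Q=ab$ on $X$. The subspace $Z=\ker a\cap\ker b$ of $U_X$ is orthogonal to $U_Y$, and $\dim Z+\dim U_Y=4$. Thus $U_Y=Z^\perp$, and $U_Y$ is determined by the singular conic $ab=0$.

The form $ab$ is not proportional to the restriction of $Q$ to $U_X$, for otherwise $Z=\langle z\rangle$ and $U_Y=U_X$. Hence $Q-ab$ is a nonzero form on $U_X$, and $X$ is the smooth conic that it defines. So $ab=0$ is a singular member of the pencil spanned by $X$ and the conic $Q=0$, and this pencil does not depend on $Y$. A pencil of conics with a smooth member has at most three singular members, since these are the zeros of a nonzero binary cubic (the discriminant, or the half-discriminant in characteristic $2$). One of them is $Q=0$, which leaves at most two choices for $ab=0$.
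\end{proof}

\begin{corollary}\label{cor:three}
Every intersecting family $S\subseteq PGL(2,q)$ has at most $M^3$ elements outside the union of three suitable stars.
\end{corollary}

\begin{proof}
Let $S'$ consist of the elements of $S$ outside the planes of Proposition \ref{prop:three}. A curve that is rich for $S'$ is rich for $S$. It then lies in one of those planes and contains no point of $S'$, which is absurd. So $|S'|\le M^3$ by Lemma \ref{lem:kleiman}, and Lemma \ref{lem:plane} completes the proof.
\end{proof}

\section{The part of a family inside a star}

Let $G$ be $PSL(2,q)$ or $PGL(2,q)$. Left and right multiplication by elements of $G$ preserve intersection and permute the stars transitively. So it is enough to study the star $\Sigma$ of $PGL(2,q)$ consisting of the elements that fix $\infty\in PG(1,q)=\F_q\cup\{\infty\}$. These are the $q(q-1)$ maps
\[
g(t)=\alpha t+\beta\qquad(\alpha\in\F_q^*,\ \beta\in\F_q).
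\]
Each $h\notin\Sigma$ can be written uniquely as
\begin{equation}\label{eq:hyp}
h(t)=v+\frac{w}{t-u}\qquad(u,v\in\F_q,\ w\in\F_q^*).
\end{equation}
Let $\iota(g,h)\in\{0,1,2\}$ be the number of points at which $g\in\Sigma$ and $h\notin\Sigma$ agree.

\begin{lemma}\label{lem:count}
Let $h,h'\in PGL(2,q)\setminus\Sigma$ be distinct.
\begin{enumerate}
\item Exactly $q-1$ elements $g\in\Sigma$ have $\iota(g,h)=1$, and exactly $q(q-1)/2$ elements of $\Sigma$ intersect $h$.
\item $\sum_{g\in\Sigma}\iota(g,h)=\sum_{g\in\Sigma}(\iota(g,h)-1)^2=(q-1)^2$.
\item $\sum_{g\in\Sigma}(\iota(g,h)-1)(\iota(g,h')-1)\le q+3$.
\item At most $(q-1)^2/4+2q-1$ elements of $\Sigma$ intersect both $h$ and $h'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $\Gamma_h$ of $h$ in $\F_q^2$ has $q-1$ points, no two of which share a coordinate. The graphs of the elements of $\Sigma$ are the lines that are neither horizontal nor vertical, and $\iota(g,h)$ is the number of points of $\Gamma_h$ on the line $g$. Each point is on $q-1$ of these lines, and two points that differ in both coordinates are on exactly one. Hence
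\[
\sum_g\iota(g,h)=(q-1)^2,\qquad\sum_g\iota(g,h)(\iota(g,h)-1)=(q-1)(q-2).
\]
Parts (1) and (2) follow.

Let $c=|\Gamma_h\cap\Gamma_{h'}|\le2$. At least $q-2$ pairs in $\Gamma_h\times\Gamma_{h'}$ share the first coordinate, at least $q-2$ share the second, and $c$ share both. Therefore
\[
\sum_g\iota(g,h)\iota(g,h')\le(q-1)c+(q-1)^2-2(q-2)+c\le(q-1)^2+4.
\]
Together with (2), this gives (3). It also shows that at most $(q-1)^2/4+1$ elements $g$ have $\iota(g,h)=\iota(g,h')=2$. By (1), at most $2(q-1)$ further elements intersect both $h$ and $h'$, which proves (4).
\end{proof}

\begin{lemma}\label{lem:dichotomy}
If $S\subseteq PGL(2,q)$ is intersecting, then
\[
\bigl(|S\cap\Sigma|-3q-1\bigr)\,|S\setminus\Sigma|\le(q-1)^2.
\]
\end{lemma}

\begin{proof}
Put $d=|S\cap\Sigma|$ and $k=|S\setminus\Sigma|$. We may assume that $d\ge q$ and $k\ge1$. For $g\in\Sigma$, let $F(g)=\sum_{h\in S\setminus\Sigma}(\iota(g,h)-1)$. Since $S$ is intersecting, Lemma \ref{lem:count}(1) gives
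\[
\sum_{g\in S\cap\Sigma}F(g)\ge k(d-q+1).
\]
Parts (2) and (3) of that lemma give $\sum_{g\in\Sigma}F(g)^2\le k(q-1)^2+k^2(q+3)$. By the Cauchy--Schwarz inequality,
\[
d-2(q-1)\le\frac{(d-q+1)^2}{d}\le\frac{(q-1)^2}{k}+q+3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Put $N=|S|$, so that $N\ge(M+1)^3$. By Corollary \ref{cor:three}, some star contains
\[
d\ge\frac{N-M^3}{3}>M^2>4q+1
\]
elements of $S$. We may assume that this star is $\Sigma$. Lemma \ref{lem:dichotomy} gives $N-d<q$, and hence $d-3q-1>N-4q-1$. A second application of the lemma gives $N-d\le q^2/(N-4q-1)$. Finally, $N-4q-1>8q^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pgl}]
By Lemma \ref{lem:count}(1), a Hilton--Milner family has $q(q-1)/2+1$ elements. It lies in no star, because two distinct stars share at most $q-1$ elements.

Now let $S$ be an intersecting family that lies in no star, with $|S|\ge q(q-1)/2+1$. The ratio of $q(q-1)/2$ to $(2\sqrt q+3)^3$ increases with $q$, and at $q=400$ it equals $79800/79507>1$. So by Theorem \ref{thm:structure} we may assume that $1\le|S\setminus\Sigma|<\sqrt q/8$. If $|S\setminus\Sigma|\ge2$, then Lemma \ref{lem:count}(4) gives
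\[
|S|\le\frac{(q-1)^2}{4}+2q+\frac{\sqrt q}{8}<\frac{q(q-1)}2,
\]
a contradiction. Thus $S\setminus\Sigma=\{h\}$ and $S\subseteq H(\Sigma,h)$. Comparing sizes gives $S=H(\Sigma,h)$.
\end{proof}

For $PSL(2,q)$ we have to count one slope $\alpha$ at a time. Let $q$ be odd, and let $\phi$ be the quadratic character of $\F_q$, with $\phi(0)=0$. The map $t\mapsto\alpha t+\beta$ lies in $PSL(2,q)$ if and only if $\phi(\alpha)=1$, and the map \eqref{eq:hyp} does so if and only if $\phi(-w)=1$. These two maps intersect exactly when
\[
D_h(\alpha,\beta)=(\beta+\alpha u-v)^2+4\alpha w
\]
is a square in $\F_q$, possibly zero. We use Weil's bound \cite[Theorem 5.41]{LN}: if $D\in\F_q[\beta]$ is monic and squarefree of degree $e\ge1$, then $|\sum_{\beta\in\F_q}\phi(D(\beta))|\le(e-1)\sqrt q$.

\begin{lemma}\label{lem:weil}
Let $q$ be odd, and let $h_1,\dots,h_k\in PGL(2,q)\setminus\Sigma$ be distinct. For $\alpha\in\F_q^*$, let $n(\alpha)$ be the number of $\beta\in\F_q$ such that $t\mapsto\alpha t+\beta$ intersects every $h_i$. Then
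\[
\bigl|n(\alpha)-2^{-k}q\bigr|\le k\sqrt q+k
\]
for all but at most $2k(k-1)$ values of $\alpha$.
\end{lemma}

\begin{proof}
The equations $D_{h_i}=0$ define distinct absolutely irreducible conics in the $(\alpha,\beta)$-plane, and any two of them have at most four common points over $K$. So, apart from at most $4\binom k2$ values of $\alpha$, the polynomials $D_{h_i}(\alpha,\cdot)$ are pairwise coprime. Each is monic with discriminant $-16\alpha w_i\ne0$. For such $\alpha$, consider
\[
\sum_{\beta\in\F_q}\prod_{i=1}^k\frac{1+\phi(D_{h_i}(\alpha,\beta))}{2}.
\]
This differs from $n(\alpha)$ by at most $k$, since each of the at most $2k$ roots contributes an error of at most $1/2$. On expanding the product and applying Weil's bound, we see that it differs from $2^{-k}q$ by at most $2^{-k}\sum_{j=1}^k\binom kj(2j-1)\sqrt q\le k\sqrt q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psl}]
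Put $\Sigma_0=\Sigma\cap PSL(2,q)$. Let $h\in PSL(2,q)\setminus\Sigma_0$, and let $\alpha$ be a nonzero square. Then $-4\alpha w$ is a nonzero square, so $D_h(\alpha,\cdot)$ has two distinct roots in $\F_q$ and $\sum_\beta\phi(D_h(\alpha,\beta))=-1$. Hence $D_h(\alpha,\beta)$ is a square or zero for exactly $(q+1)/2$ values of $\beta$, and
\[
|H(\Sigma_0,h)|=\frac{q-1}{2}\cdot\frac{q+1}{2}+1=\frac{q^2+3}{4}.
\]
As before, this family lies in no star.

Now let $S\subseteq PSL(2,q)$ be an intersecting family that lies in no star, with $|S|\ge(q^2+3)/4$. The ratio of $q^2/4$ to $(2\sqrt q+3)^3$ increases with $q$. It exceeds $1$ at $q=1310$, because $\sqrt{1310}<36.2$ and $75.4^3<429025=1310^2/4$. So by Theorem \ref{thm:structure} we may assume that $1\le|S\setminus\Sigma_0|<\sqrt q/8$. Suppose that $|S\setminus\Sigma_0|\ge2$. We apply Lemma \ref{lem:weil} with $k=2$, and note that $2\sqrt q+2\le q/16$ for $q\ge1310$. This gives
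\[
|S|\le\frac{q-1}{2}\left(\frac q4+2\sqrt q+2\right)+4q+\frac{\sqrt q}{8}\le\frac{5q^2}{32}+5q<\frac{q^2}{4},
\]
a contradiction. Thus $S\setminus\Sigma_0=\{h\}$, and comparing sizes gives $S=H(\Sigma_0,h)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
If $q\ge1310$, then $(1-\delta)q(q-1)/2>(q^2+3)/4$, and Theorem \ref{thm:psl} applies. If $3<q<1310$, then $\delta q(q-1)/2<1$. So the family has the maximum size $q(q-1)/2$, and it is a star by \cite[Theorem 1]{LPSX}.
\end{proof}

The same argument determines the approximate size of every maximal family that is comparable in size to a star.

\begin{corollary}
Fix $\varepsilon>0$, and let $q$ be an odd prime power that is sufficiently large in terms of $\varepsilon$. Let $G$ be $PSL(2,q)$ or $PGL(2,q)$, and let $S$ be an intersecting family in $G$ that is maximal under inclusion, with $|S|\ge\varepsilon q^2$. Then some star contains all but $k\le2/\varepsilon$ elements of $S$, and
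\[
|S|=\bigl(2^{-k}+O_\varepsilon(q^{-1/2})\bigr)\frac{|G|}{q+1}.
\]
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:structure}, and we may take the star to be $\Sigma\cap G$. By maximality, $S$ contains every element of $\Sigma\cap G$ that intersects all $k$ elements of $S\setminus\Sigma$. Now sum the estimate of Lemma \ref{lem:weil} over the slopes $\alpha$ that occur in $\Sigma\cap G$.
\end{proof}

\section{Conclusions}

We have shown that an intersecting family in $PGL(2,q)$ either has $O(q^{3/2})$ elements or has only $O(\sqrt q)$ elements outside one star, and that the exponent $3/2$ is optimal. This gives sharp Hilton--Milner theorems for $PSL(2,q)$ and $PGL(2,q)$ outside a finite range of $q$, and it proves the conjecture of \cite{LPSX} for all $q$.

Two questions remain. The first concerns that finite range, where the threshold of Theorem \ref{thm:structure} is too large to give the exact bound.

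\begin{problem}
Is $q=9$ the only odd prime power $q>3$ for which the bound of Theorem \ref{thm:psl} fails? For which $q<400$ does the bound of Theorem \ref{thm:pgl} fail?
\end{problem}

The second concerns the threshold itself. For square $q$, Theorem \ref{thm:structure} and Proposition \ref{prop:herm} determine it up to a factor $8+o(1)$. The example depends on a subfield, and we know of no comparable example over prime fields.

\begin{problem}
Does the conclusion $|S\setminus\Sigma|=O(\sqrt q)$ hold as soon as $|S|\ge(1+\varepsilon)q^{3/2}$, for each fixed $\varepsilon>0$? Can the exponent $3/2$ be lowered when $q$ is prime?
\end{problem}

\end{document}
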